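\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[noend,ruled]{algorithm2e}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\calT}{{\mathcal{T}}}

\title{Proportional Representation and Monotonicity:\\ Possibility Results}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  It is an old open question whether a deterministic multiwinner rule
  for ranked ballots can be both monotone and Droop proportional. We
  give partial positive answers, each valid for all numbers of voters,
  alternatives, and seats. For any fixed axis there is a rule that is
  monotone on all profiles and exactly proportional for every
  coalition that supports an interval of the axis. Hence the two
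  properties are compatible for single-peaked electorates, and the same
  holds for single-crossing ones. Without any assumption on
  preferences, we give a monotone rule that is exactly proportional for
  all majority coalitions and for all coalitions large enough to elect
  every alternative they support. We also give a fully Droop
  proportional rule that can violate monotonicity only at profiles
  where two claims cross. All these rules run in polynomial time. We do
  not settle the general question.
\end{abstract}

\section{Introduction}\label{sec:intro}

Two requirements are commonly placed on a method of electing a
representative body. A group of like-minded voters should get a share
of the seats that reflects its size (proportionality), and a winner
should not lose a seat because some voters come to like him or her more
(monotonicity). In this paper we ask how far a deterministic rule can
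meet both.

Consider a club with $100$ members that elects a board of four. Suppose
that $41$ members rank alternatives $a$, $b$, and $c$ above all the
others, though they disagree on the order of these three. This group
has more than two fifths of the votes, and \emph{Droop
  proportionality} requires that at least two of $a,b,c$ be elected.
Now suppose that one member of the group moves a fourth alternative,
$d$, to the top of her ballot. The group is left with $40$ members and
its claim drops to one seat. The freed seat may change who represents
other groups, and $d$ may end up losing. The difficulty is to rule out
all such chains of effects.

The rules of Monroe~\cite{monroe} and of Chamberlin and
Courant~\cite{cc} aim at proportional representation by optimizing
voter satisfaction, and Skowron, Faliszewski, and Slinko~\cite{sfs}
showed that this objective can be approximated well. Neither rule is
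Droop proportional. The single transferable vote is Droop
proportional, but it is not monotone. The question whether some rule
has both properties goes back to Woodall~\cite{woodall}.

We fall short of answering it in full. What we show is that either
property can be had without restriction while the other holds in a
broad, explicitly described set of cases. Our results are as follows:
\begin{enumerate}
\item For each fixed order of the alternatives there is an anonymous
  rule that is monotone on all profiles and proportional for every
  interval of this order (Theorem~\ref{thm:axis}). On single-peaked
  profiles it is Droop proportional and locally stable
  (Corollary~\ref{cor:sp}). There is also a monotone rule that is Droop
  proportional on single-crossing profiles (Proposition~\ref{prop:sc}).
\item There is an anonymous rule that is Droop proportional on all
  profiles and monotone at every profile whose partial claims do not
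  cross (Theorem~\ref{thm:all}). The structure of the claims need not
  be known in advance.
\item There is an anonymous rule that, on all profiles, is monotone and
  honors every claim that is backed by a majority or that asks for a
  whole set of alternatives (Theorem~\ref{thm:majority}).
\end{enumerate}

Proportionality for solid coalitions is due to Dummett~\cite{dummett}.
Elkind et al.~\cite{efss} studied monotonicity of multiwinner rules,
and Aziz and Lee~\cite{aziz-lee} gave a Droop proportional rule that
has several weaker monotonicity properties. Aziz et al.~\cite{alppr}
reconciled Droop proportionality with a different axiom, monotonicity
in the committee size. They also showed that proportional committees
can be obtained by deleting alternatives one at a time, and our
Algorithm~\ref{alg:trim} is a procedure of this kind.

The work closest to Section~\ref{sec:axis} is that of Aziz et
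al.~\cite{aefls} and of Pierczy\'nski and Skowron~\cite{ps}, who found
stable committees on one-dimensional domains by taking quantiles.
Pierczy\'nski and Skowron first compute a fractional committee and then
round it along the axis, and we use the same two steps. Our fractional
committee comes from the eating procedure of Bogomolnaia and
Moulin~\cite{bm}, and our rounding is Madow's systematic
sampling~\cite{madow} with a fixed offset. What we add is that this
combination is monotone on the unrestricted domain.

\section{Preliminaries}\label{sec:prelim}

We define elections and the two axioms, and then record one simple
fact.\medskip

\noindent\textbf{Elections.}\quad
There is a set $N=\{1,\ldots,n\}$ of voters, a set
$A=\{a_1,\ldots,a_m\}$ of alternatives, and a number of seats $K$,
$1\le K<m$. A \emph{profile} $V=(\succ_1,\ldots,\succ_n)$ lists a
strict linear order over $A$ for each voter. A \emph{rule} maps each
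profile to a $K$-element subset of $A$, whose members are the
\emph{winners}. A rule is \emph{anonymous} if permuting the voters does
not affect it. Our rules may use the fixed order $a_1,\ldots,a_m$,
which we call the \emph{axis}; we do not require neutrality.

An \emph{interval} is a set $\{a_i,a_{i+1},\ldots,a_j\}$. A profile is
\emph{single-peaked} if for each voter and each $t$ her top $t$
alternatives form an interval. It is \emph{single-crossing} if for all
$a,b\in A$ the voters who prefer $a$ to $b$ form a prefix or a suffix
of $1,\ldots,n$. In both definitions the underlying order is the fixed
one.\medskip

\noindent\textbf{Claims and Proportionality.}\quad
A voter \emph{supports} a nonempty set $T\subseteq A$ if she ranks each
member of $T$ above each member of $A\setminus T$. Any two sets
supported by the same voter are nested. Let $s_V(T)$ be the number of
supporters of $T$. The \emph{claim} of $T$, denoted $d_V(T)$, is the
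largest $\ell\in\{1,\ldots,|T|\}$ such that
$s_V(T)>\ell\frac{n}{K+1}$, and is $0$ if there is no such $\ell$. Note
that $d_V(T)\le K$ and $d_V(A)=K$. We call $T$ \emph{full} if
$d_V(T)=|T|$, and \emph{partial} if $0<d_V(T)<|T|$. Two sets
\emph{cross} if they intersect and neither contains the other.

\begin{definition}
  A set $W\subseteq A$ \emph{honors} $T$ if $|W\cap T|\ge d_V(T)$. A
  rule is \emph{Droop proportional} at $V$ if its winners honor every
  nonempty $T\subseteq A$.
\end{definition}

\noindent\textbf{Monotonicity.}\quad
A profile $V'$ is obtained from $V$ by \emph{raising} $c$ if some
voters move $c$ upward, by any number of positions, and the relative
order of the other alternatives is unchanged in every vote.

\begin{definition}
  A rule is \emph{monotone at $V$} if each winner $c$ at $V$ also wins
  at each profile obtained from $V$ by raising $c$. It is
  \emph{monotone} if it is monotone at every profile.
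\end{definition}

\begin{lemma}\label{lem:raise}
  Let $V'$ be obtained from $V$ by raising $c$. If $c\in T$ then
  $s_{V'}(T)\ge s_V(T)$ and $d_{V'}(T)\ge d_V(T)$. If $c\notin T$ then
  $s_{V'}(T)\le s_V(T)$ and $d_{V'}(T)\le d_V(T)$.
\end{lemma}
\begin{proof}
  A supporter of $T$ remains one when she raises a member of $T$, and
  when she lowers a nonmember. The claim is a nondecreasing function of
  the number of supporters.
\end{proof}

\section{Rules That Use a Fixed Order}\label{sec:axis}

In this section we give rules that are monotone on all profiles and
proportional for coalitions that respect a fixed order. We use the
quota
\[
  q=\frac{n+1/K}{K+1}.
\]
It satisfies $Kq\le n<(K+1)q$. If $1\le\ell\le K$ and an integer $s$
exceeds $\ell\frac{n}{K+1}$, then
$(K+1)s\ge \ell n+1\ge\ell(n+1/K)$, so $s\ge \ell q$. Hence, for every
$T$,
\begin{equation}\label{eq:quota}
  s_V(T)\ \ge\ d_V(T)\,q .
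\end{equation}

\subsection{An Order of the Alternatives}

Our first rule is Algorithm~\ref{alg:axis}. It spreads the votes over
the alternatives so that none receives more than a quota, lays the
resulting amounts along the axis, and awards a seat at each multiple of
the quota.

\begin{algorithm}[t]
  \small
  Give each alternative capacity $q$.\\
  During the time interval $[0,1]$, let each voter consume, at unit
  speed, her most preferred alternative whose capacity is not yet
  exhausted.\\
  $x(a)\leftarrow$ the consumed amount of $a$, divided by $q$.\\
  $X_j\leftarrow x(a_1)+\cdots+x(a_j)$ for $j=0,\ldots,m$.\\
  \Return $\{a_j : (X_{j-1},X_j]\text{ contains an integer}\}$.
  \caption{\small The axis rule.}
  \label{alg:axis}
\end{algorithm}

The total capacity is $mq\ge(K+1)q>n$, so each voter always has
something to consume. We have $0\le x(a)\le1$ and
$X_m=n/q\in[K,K+1)$. Thus $(0,X_m]$ contains exactly $K$ integers, and
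they fall to $K$ distinct alternatives.

The process has at most $m$ phases, separated by the times at which
alternatives are exhausted. The length of a phase is a remaining
capacity divided by a number of voters (or the remaining time), so each
phase multiplies the common denominator by at most $n$. The rule
therefore runs in polynomial time.

The next lemma says that raising an alternative either fills its
capacity or helps no other alternative.

\begin{lemma}\label{lem:eating}
  Let $V'$ be obtained from $V$ by raising $c$, and let $x$ and $x'$ be
  the values that Algorithm~\ref{alg:axis} computes for $V$ and $V'$.
  If $x'(c)<1$, then $x'(a)\le x(a)$ for each $a\ne c$.
\end{lemma}
\begin{proof}
  Let $E(t)$ and $E'(t)$ be the sets of alternatives exhausted by time
  $t$ in the two runs. By assumption, $c\notin E'(t)$ for all $t$. We
  use the following observation.
  \begin{quote}
    $(*)$ If $E'(t)\subseteq E(t)$, $a\ne c$, and $a\notin E(t)$, then
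    each voter who consumes $a$ at time $t$ under $V'$ also does so
    under $V$.
  \end{quote}
  Indeed, everything that she ranks above $a$ in $V$ is also above $a$
  in $V'$, so it belongs to $E'(t)$, and hence to $E(t)$.

  We claim that $E'(t)\subseteq E(t)$ for all $t$. If not, let $t_0$ be
  the first time at which this fails, and take
  $a\in E'(t_0)\setminus E(t_0)$. Then $a\ne c$, and $(*)$ applies to
  $a$ at all times before $t_0$. So by time $t_0$ at least as much of
  $a$ is consumed under $V$ as under $V'$, namely $q$. This contradicts
  $a\notin E(t_0)$.

  Now take any $a\ne c$. If $x(a)=1$ there is nothing to prove.
  Otherwise $(*)$ applies to $a$ at all times, and $x'(a)\le x(a)$.
\end{proof}

\begin{theorem}\label{thm:axis}
  Algorithm~\ref{alg:axis} is an anonymous, monotone, polynomial-time
  rule. At every profile its winners honor every interval. More
  generally, if $T$ is a union of $r$ disjoint intervals, then at least
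  $d_V(T)-(r-1)$ members of $T$ win.
\end{theorem}
\begin{proof}
  Anonymity is clear. For monotonicity, let $c=a_j$ win at $V$, and let
  $V'$ be obtained by raising $c$. If $x'(c)=1$, then $(X'_{j-1},X'_j]$
  has length one and $c$ wins. Otherwise Lemma~\ref{lem:eating} gives
  \[
    X'_{j-1}\le X_{j-1}
    \qquad\text{and}\qquad
    X'_j=\frac nq-\sum_{i>j}x'(a_i)\ \ge\ \frac nq-\sum_{i>j}x(a_i)=X_j .
  \]
  Thus $(X'_{j-1},X'_j]\supseteq(X_{j-1},X_j]$, and again $c$ wins.

  For proportionality, write $x(T)=\sum_{a\in T}x(a)$. If all members
  of $T$ are exhausted, then $x(T)=|T|$. If not, the supporters of $T$
  consume only members of $T$, so $x(T)\ge s_V(T)/q$.
  By~\eqref{eq:quota}, in both cases $x(T)\ge d_V(T)$.

  An interval $I=\{a_i,\ldots,a_j\}$ contains
  $\lfloor X_j\rfloor-\lfloor X_{i-1}\rfloor>x(I)-1$ winners. Summing
  over $r$ disjoint intervals, we see that $T$ contains more than
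  $d_V(T)-r$ winners. Both numbers are integers, which gives the bound.
\end{proof}

For example, suppose that alternatives are grouped into factions,
parties, and alliances that are declared before the election and are
pairwise nested or disjoint. One can choose an axis on which all these
groups are intervals. Theorem~\ref{thm:axis} then gives each of them
its exact claim, whatever the ballots are.

For single-peaked voters we obtain more. The second property below is
local stability with the Droop quota~\cite{aefls}.

\begin{corollary}\label{cor:sp}
  At each single-peaked profile, Algorithm~\ref{alg:axis} is Droop
  proportional, and for each losing alternative at most $\frac{n}{K+1}$
  voters prefer it to all the winners.
\end{corollary}
\begin{proof}
  Every set that has a supporter is an interval, which gives the first
  statement.

  Let $c$ be a loser, and let $G$ be the maximal interval of losers
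  that contains $c$. As $G$ contains no winner, $x(G)<1$. In
  particular, $c$ is never exhausted. Consider a voter who prefers $c$
  to all the winners. The alternatives that she likes at least as much
  as $c$ form an interval of losers containing $c$, so she consumes
  only members of $G$. The number $s$ of such voters is therefore less
  than $q$. This gives $(K+1)s<n+1$, and so $s\le\frac{n}{K+1}$.
\end{proof}

\subsection{An Order of the Voters}

When it is the voters who are ordered, it suffices to let the quantile
voters choose in turn. For $j=1,\ldots,K$, let
$v_j=\lceil jq\rceil\in N$; these voters need not be distinct. In round
$j$, voter $v_j$ adds to the committee her favorite alternative among
those not yet chosen.

\begin{proposition}\label{prop:sc}
  This rule is monotone, and it is Droop proportional at each
  single-crossing profile.
\end{proposition}
\begin{proof}
  Suppose that $c$ is chosen in round $j$ and is then raised. The new
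  run makes the same choices as the old one until it chooses $c$, which
  it does in round $j$ at the latest.

  In a single-crossing profile the supporters of a set $T$ form an
  intersection of prefixes and suffixes of $1,\ldots,n$, say
  $\{i+1,\ldots,i+s\}$. By~\eqref{eq:quota}, $(i,i+s]$ contains at
  least $d_V(T)$ multiples of $q$. As $i+s\le n<(K+1)q$, they are all
  among $q,\ldots,Kq$. So at least $d_V(T)$ rounds belong to supporters
  of $T$. Either all of $T$ is elected, or each of these rounds adds a
  member of $T$.
\end{proof}

\section{Rules That Read Coalitions from the Ballots}\label{sec:trim}

We now turn to coalitions that are not known in advance. Both rules of
this section are instances of Algorithm~\ref{alg:trim}, where the axis
serves only as an order of processing. They differ in the family
$\calT(V)$ of sets that they protect:
\begin{align*}
  \calT_{\mathrm{all}}(V)&=\{T : d_V(T)>0\},\\
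  \calT_{\mathrm{maj}}(V)&=\{T : s_V(T)>n/2\text{, or $T$ is full at $V$}\}.
\end{align*}
Both families contain $A$, and all their members have positive claims.
The voters support at most $nm$ sets in total, so the algorithm runs in
polynomial time. It is clearly anonymous.

\begin{algorithm}[t]
  \small
  $R\leftarrow A$\\
  \For{$j\leftarrow1$ \KwTo $m$}{
    \If{$R\setminus\{a_j\}$ honors every $T\in\calT(V)$}{
      $R\leftarrow R\setminus\{a_j\}$
    }
  }
  \Return $R$
  \caption{\small The deletion rule for a family $\calT$.}
  \label{alg:trim}
\end{algorithm}

The set $R$ always honors all members of $\calT(V)$. We say that
$T\in\calT(V)$ is \emph{tight} if $|R\cap T|=d_V(T)$. An alternative is
kept exactly if it lies in a tight set at its turn, and a set that
becomes tight stays tight.

\begin{lemma}\label{lem:size}
  For either family, Algorithm~\ref{alg:trim} returns exactly $K$
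  alternatives.
\end{lemma}
\begin{proof}
  The output $R$ honors $A$, so $|R|\ge K$. Let $T_1,\ldots,T_r$ be the
  inclusion-maximal sets among those that are tight at the end. They
  cover $R$. No two of them are nested, so no voter supports two of
  them. Hence
  \[
    |R|\le\sum_{i=1}^r d_V(T_i)<\frac{K+1}{n}\sum_{i=1}^r s_V(T_i)\le K+1 .\qedhere
  \]
\end{proof}

In the next lemma we assume nothing about the profile obtained by
raising. In particular, its claims may cross.

\begin{lemma}\label{lem:laminar}
  Let $\calT$ be $\calT_{\mathrm{all}}$ or $\calT_{\mathrm{maj}}$. If no
  two partial sets in $\calT(V)$ cross, then Algorithm~\ref{alg:trim}
  is monotone at $V$.
\end{lemma}
\begin{proof}
  Suppose that $c$ wins at $V$ but loses at a profile $V'$ obtained by
  raising $c$. Write $d=d_V$ and $d'=d_{V'}$. By
  Lemma~\ref{lem:raise}, each member of $\calT(V)$ that contains $c$
  belongs to $\calT(V')$, and each member of $\calT(V')$ that does not
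  contain $c$ belongs to $\calT(V)$. Let $D$ and $D'$ be the sets of
  alternatives deleted before $c$'s turn in the two runs.

  As $c$ is kept at $V$, there is a set $T\in\calT(V)$ with $c\in T$
  and $|D\cap T|=|T|-d(T)$. As $c$ is deleted at $V'$, no member of
  $\calT(V')$ that contains $c$ is tight at or before $c$'s turn in the
  second run. Applying this to $T$, we get
  \begin{equation}\label{eq:fewer}
    |D'\cap T|<|T|-d'(T)\le|T|-d(T)=|D\cap T| .
  \end{equation}
  In particular, $T$ is partial at $V$.

  Take any $a\in(D\cap T)\setminus D'$. It was kept in the second run,
  so at its turn it lay in a tight set $S_a\in\calT(V')$. This set does
  not contain $c$. Hence $S_a\in\calT(V)$ and $d'(S_a)\le d(S_a)$. The
  first run deleted $a$, so $S_a$ is not full at $V$; it is partial.
  Therefore $S_a$ does not cross $T$. Since it meets $T$ and misses
  $c\in T$, we have $S_a\subseteq T$.

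  No two of the sets $S_a$ cross, so the maximal ones among them, say
  $S_1,\ldots,S_r$, are pairwise disjoint subsets of $T$. Each of them
  is still tight at $c$'s turn in the second run, which gives
  \[
    |D'\cap S_i|=|S_i|-d'(S_i)\ \ge\ |S_i|-d(S_i)\ \ge\ |D\cap S_i| .
  \]
  By the choice of the sets $S_a$, each member of $D\cap T$ outside
  $S_1\cup\cdots\cup S_r$ belongs to $D'$. Adding up, we obtain
  $|D'\cap T|\ge|D\cap T|$, contrary to~\eqref{eq:fewer}.
\end{proof}

\begin{theorem}\label{thm:all}
  There is an anonymous polynomial-time rule that is Droop proportional
  at every profile, and monotone at every profile at which no two
  partial sets cross.
\end{theorem}
\begin{proof}
  Use Algorithm~\ref{alg:trim} with $\calT_{\mathrm{all}}$, and apply
  Lemmas~\ref{lem:size} and~\ref{lem:laminar}.
\end{proof}

\begin{theorem}\label{thm:majority}
  There is an anonymous, monotone, polynomial-time rule whose winners,
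  at every profile, honor each full set and each set supported by more
  than half of the voters.
\end{theorem}
\begin{proof}
  Use Algorithm~\ref{alg:trim} with $\calT_{\mathrm{maj}}$. Each partial
  set in $\calT_{\mathrm{maj}}(V)$ is supported by a majority. Any two
  such sets have a common supporter, so they are nested. Thus
  Lemma~\ref{lem:laminar} applies at every profile, and
  Lemma~\ref{lem:size} gives the committee size.
\end{proof}

The rule of Theorem~\ref{thm:all} does need the condition on crossing
sets.

\begin{proposition}\label{prop:example}
  Algorithm~\ref{alg:trim} with $\calT_{\mathrm{all}}$ is not monotone
  for $m=6$ and $K=3$.
\end{proposition}
\begin{proof}
  Write $j$ for $a_j$, and consider the following $15$ votes, each
  listed from best to worst:
  \[
    \begin{array}{lll}
      3\times 126543, & 2\times 236541, & 1\times 346521,\\
      1\times 216543, & 2\times 326541, & 3\times 436521,\\
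      3\times 654321. & &
    \end{array}
  \]
  One seat requires $4$ supporters, two require $8$, and three require
  $12$. The sets with claim one are $12$, $23$, $34$, $126$, $236$,
  $346$, $1256$, $2356$, $3456$, and $12456$. The set $23456$ has claim
  two and $A$ has claim three. The algorithm deletes $1$, $3$, and $5$,
  and returns $\{2,4,6\}$.

  Now raise $4$ by changing one vote $126543$ to $142653$. The claims
  of $12$, $126$, and $1256$ vanish, and no other claim changes. The
  algorithm deletes $1$ and $2$, keeps $3$, and deletes $4$. It returns
  $\{3,5,6\}$.
\end{proof}

\section{Conclusions}\label{sec:conclusions}

\begin{table}[t]
  \centering
  \footnotesize
  \begin{tabular}{|l|l|l|}
    \hline
    Result & Monotone & Claims honored\\ \hline
    Theorem~\ref{thm:axis} & at all profiles & all intervals; all sets if single-peaked\\
    Proposition~\ref{prop:sc} & at all profiles & all sets if single-crossing\\
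    Theorem~\ref{thm:all} & if no two partial sets cross & all sets\\
    Theorem~\ref{thm:majority} & at all profiles & full sets and majority-supported sets\\ \hline
  \end{tabular}
  \caption{The guarantees of our rules. Each is deterministic, runs in
    polynomial time, and works for all $n$, $m$, and $K$.}
  \label{tab:summary}
\end{table}

Table~\ref{tab:summary} collects our results. Monotonicity and exact
Droop proportionality are compatible on single-peaked and
single-crossing electorates with a given order, and the rules that show
this remain monotone when the voters depart from that structure.

Whether one deterministic rule can have both properties at all profiles
remains open. Our results narrow down where an impossibility proof
would have to look. It must apply monotonicity at a profile with
crossing partial claims. It must use a partial claim that is not backed
by a majority. Finally, the sets whose claims it uses cannot all be
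intervals of a single axis.

\begin{thebibliography}{99}

\bibitem{aefls}
H.~Aziz, E.~Elkind, P.~Faliszewski, M.~Lackner, and P.~Skowron.
The Condorcet principle for multiwinner elections: From shortlisting to proportionality.
In \emph{Proceedings of IJCAI}, 2017.

\bibitem{alppr}
H.~Aziz, P.~Lederer, D.~Peters, J.~Peters, and A.~Ritossa.
Committee monotonicity and proportional representation for ranked preferences.
arXiv:2406.19689, 2024.

\bibitem{aziz-lee}
H.~Aziz and B.~E. Lee.
The expanding approvals rule: Improving proportional representation and monotonicity.
\emph{Social Choice and Welfare}, 54, 2020.

\bibitem{bm}
A.~Bogomolnaia and H.~Moulin.
A new solution to the random assignment problem.
\emph{Journal of Economic Theory}, 100, 2001.

\bibitem{cc}
J.~R. Chamberlin and P.~N. Courant.
Representative deliberations and representative decisions: Proportional representation and the Borda rule.
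\emph{American Political Science Review}, 77, 1983.

\bibitem{dummett}
M.~Dummett.
\emph{Voting Procedures}.
Oxford University Press, 1984.

\bibitem{efss}
E.~Elkind, P.~Faliszewski, P.~Skowron, and A.~Slinko.
Properties of multiwinner voting rules.
\emph{Social Choice and Welfare}, 48, 2017.

\bibitem{madow}
W.~G. Madow.
On the theory of systematic sampling, II.
\emph{Annals of Mathematical Statistics}, 20, 1949.

\bibitem{monroe}
B.~L. Monroe.
Fully proportional representation.
\emph{American Political Science Review}, 89, 1995.

\bibitem{ps}
G.~Pierczy\'nski and P.~Skowron.
Core-stable committees under restricted domains.
In \emph{Proceedings of WINE}, 2022.

\bibitem{sfs}
P.~Skowron, P.~Faliszewski, and A.~Slinko.
Fully proportional representation as resource allocation: Approximability results.
arXiv preprint, August 2012.

\bibitem{woodall}
D.~R. Woodall.
Properties of preferential election rules.
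\emph{Voting Matters}, 3, 1994.

\end{thebibliography}

\end{document}
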